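\documentclass[aps,prd,nofootinbib,preprint,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newtheorem{result}{Result}

\begin{document}
\title{Eternal inflation with the null energy condition in every branch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eternal inflation has been reconciled with the null energy condition
(NEC) by attributing upward fluctuations to the selection of quantum
states, most of which obey the NEC. We show that the exceptions matter:
if the selected states are Gaussians of fixed width, then with
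probability one all but finitely many of them violate the NEC somewhere.
We then remove the exceptions. For an inflaton on a constant slope in
de Sitter space we construct an exactly decoherent set of histories in
which every branch obeys the NEC at every point of spacetime. We prove
that such histories give eternal inflation for every nonzero slope below
the usual critical value. We also show that any sufficiently narrow
state, Gaussian or not, obeys the NEC until its modes are far outside
the horizon.
\end{abstract}

\maketitle

In classical physics, finding out where a particle is does nothing to
its motion. An ensemble can be cut into parts as narrow as we like, and
a quantity that is a square, such as the kinetic energy, is nonnegative
in each part.

A quantum state can also be cut into narrow parts, the branches of a set
of decoherent histories \cite{GellMann}. Here the sign of the energy is
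in question. A branch that is narrower than the vacuum has reduced
fluctuations in one variable, and these count as negative energy once
the vacuum value is subtracted. It also has increased fluctuations in
the conjugate variable, which count as positive energy.

One oscillator is enough to see the competition. Let $[X,P]=2i$, so that
$X$ and $P$ have unit variance in the ground state, and let
$O=\alpha X+\beta P$. In any state
\be\label{eqn:toy}
\langle{:}O^2{:}\rangle=\langle O\rangle^2+\Var O-(\alpha^2+\beta^2)\,.
\ee
If $\Var X\le\delta^2$, the uncertainty relation gives
$\Var O\ge\beta^2/\delta^2$. A narrow branch thus has two ways to keep
Eq.~(\ref{eqn:toy}) positive: $\beta/\alpha$ may be not too small, or the
mean of $O$ may be large. The null energy of the inflaton has this same
form. We will see that the first mechanism works at early times, that the
second can be made to work at late times, and that the two periods can be
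made to overlap.

A state obeys the null energy condition (NEC) if its renormalized
stress-energy tensor satisfies
\be
\langle T_{\ell\ell}\rangle\equiv
\langle T_{\mu\nu}\rangle\ell^\mu\ell^\nu\ge0
\ee
for all null $\ell^\mu$. Quantum fields always have some states that do
not \cite{Epstein,KontouSanders}, and our question is whether eternal
inflation \cite{Guth} needs such states. In a flat Friedmann universe
with energy density $\rho$ and pressure $p$, the NEC implies
$\dot H=-4\pi G(\rho+p)\le0$. Slow-roll eternal inflation relies on
regions where the inflaton moves up its potential and $H$ grows. For this
reason Borde and Vilenkin \cite{Borde}, Winitzki \cite{WinitzkiNEC} and
Vachaspati \cite{Vachaspati} concluded that it violates the NEC.

Kontou and Olum \cite{KO,KOessay} replied that an energy condition
constrains one state at a time, whereas an inflating history is a
sequence of states, each selected from the last by decoherence. The
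growth of $H$ can take place at the selections. They examined narrow
Gaussian states of a mode of a free field in de Sitter space and found
that most of those leading to eternal inflation obey the NEC. We adopt
their point of view. The branching of the inflaton's state has also been
studied by Boddy, Carroll and Pollack \cite{Boddy} and, in terms of
quantum trajectories, by Christie \emph{et al.}~\cite{Christie}. Yu and
Cai \cite{YuCai} recently estimated that stochastic inflation respects a
weaker condition, the smeared NEC, as long as backreaction is small.

Eternal inflation, however, involves infinitely many selections in an
ever larger number of Hubble volumes, so a rare exception will eventually
occur. We will prove that this happens for Gaussian states. We will then
construct a complete set of histories with no exceptions, and prove that
these same histories inflate eternally.

We work in the linear-roll limit \cite{Creminelli,CIM}, in which $G\to0$
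with $H$ and the slope of the potential held fixed. As in
Ref.~\cite{KO}, the field then evolves on a fixed de Sitter background,
\be
ds^2=a^2(d\tau^2-d\bx^2)\,,\qquad a=-\frac1{H\tau}\,,\qquad
-\infty<\tau<0\,,
\ee
and we use a periodic box, of unit comoving side. With
$V(\phi)=V_0+3Hv\phi$ the inflaton is $\phi=-vt+\varphi$, where $t$ is
proper time, $v\ge0$ is the classical rolling speed, and $\varphi$ is a
free, massless, minimally coupled field. In the stochastic treatment the
transition to eternal inflation occurs when
\be
\Omega=\frac{2\pi^2v^2}{3H^4}
\ee
falls below 1 \cite{Creminelli}, and the points that inflate forever then
form a fractal of dimension $3(1-\Omega)$ \cite{Aryal,WinitzkiFractal,CIM}.

Let $e_\bk$, with $\bk\in2\pi\mathbb Z^3$, be the real orthonormal Fourier
basis, made of $1$, $\sqrt2\cos\bk\cdot\bx$ and $\sqrt2\sin\bk\cdot\bx$.
In the Heisenberg picture
\be
\varphi=\sum_\bk\left[u_k(\tau)X_\bk+w_k(\tau)P_\bk\right]e_\bk(\bx)\,,
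\qquad [X_\bk,P_{\bk'}]=2i\delta_{\bk\bk'}\,.
\ee
For $k\ne0$ we have $(u_k,w_k)=H(U,W)/\sqrt{2k^3}$, with
\be
U=\cos z+z\sin z\,,\qquad W=z\cos z-\sin z\,,\qquad z=k|\tau|\,.
\ee
For the homogeneous mode, $u_0=H$ and $w_0=H\tau^3/6$. Thus $X_\bk$ is
the amplitude that freezes outside the horizon and $P_\bk$ is the
amplitude that decays. In the Bunch-Davies vacuum each oscillator with
$k\ne0$ is in its ground state. For a real function
$f=\sum f_\bk e_\bk$ we write $X(f)=\sum f_\bk X_\bk$, and similarly
$P(f)$. The symbol $\|f\|$ denotes the $L^2$ norm.

We need a description of a state in which the long modes have been
selected and the short ones have not. Let $K\ge1$, and let $\cS$ be a
space of real functions that contains all modes with $k\le2K$ and lies in
the span of those with $k\le8K$. A state has \emph{scale} $K$ if, for
some such $\cS$, it is the product of the vacuum for the oscillators
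orthogonal to $\cS$ and a state with finite second moments for those in
$\cS$. The latter may be mixed, entangled and non-Gaussian. We say that
the state has \emph{width} $\delta$, or \emph{spread} $B$, if respectively
\be
\Var X(f)\le\delta^2\|f\|^2\,,\qquad
\Var[X(f)+P(g)]\ge B^2\|g\|^2
\ee
for all $f,g\in\cS$. Since $[X(g),X(f)+P(g)]=2i\|g\|^2$, the uncertainty
relation shows that width $\delta$ implies spread $1/\delta$. We write
$\Phi=\langle\phi\rangle$ for the mean field. We measure time by
$Z=K|\tau|$, which decreases from $\infty$ to $0$ and is of order one
when the shortest selected modes leave the horizon.

Our first result makes no assumption about the outcome of the selection.

\begin{result}\label{res:narrow}
There is a numerical constant $C_*$ such that every state of scale $K$
and spread $B$ has $\langle T_{\ell\ell}\rangle>(\ell\cdot\partial\Phi)^2$,
at all positions and in all null directions, whenever
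\be\label{eqn:early}
B\ge C_*(1+Z^{-2})\,.
\ee
In particular, every state of width $\delta\le1/(2C_*)$ obeys the NEC
from the infinite past until $Z=\sqrt{2C_*\delta}$.
\end{result}

To prove this we compute the null energy exactly. In infinite space the
vacuum correlator of $\partial_\mu\varphi$ is de Sitter invariant, and
its renormalized stress tensor is a multiple of $g_{\mu\nu}$
\cite{Kirsten}, which we include in $V_0$. Let $Q_{\mu\nu}$ be
$\langle\partial_\mu\phi\,\partial_\nu\phi\rangle$, symmetrized and with
that correlator subtracted. Then
\be\label{eqn:T}
\langle T_{\mu\nu}\rangle=Q_{\mu\nu}
-\tfrac12g_{\mu\nu}Q^\kappa{}_\kappa+g_{\mu\nu}V(\Phi)\,.
\ee
In the box, the vacuum of the modes with $k\neq0$ leaves a Casimir term,
whose nonzero components are
\be
Q^{\rm C}_{\tau\tau}=\tfrac12H^2\Sigma_1\tau^2\,,\qquad
Q^{\rm C}_{ij}=\tfrac16H^2(\Sigma_{-1}+\Sigma_1\tau^2)\delta_{ij}\,.
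\ee
Here $\Sigma_{\pm1}$ is the limit as $s\to0^+$ of
$[\sum_{\bk\ne0}-\int d^3k/(2\pi)^3]\,k^{\pm1}e^{-sk}$, which is finite
by Poisson summation. We will not need its value.

Take $\ell=\partial_\tau+\bn\cdot\nabla$ with $|\bn|=1$. At a given
point define
\be
\alpha_\bk=\ell\cdot\partial(u_ke_\bk)\,,\qquad
\beta_\bk=\ell\cdot\partial(w_ke_\bk)\,,
\ee
so that $\alpha_0=0$ and $\beta_0=H\tau^2/2$. Let $\alpha$ and $\beta$ be
the orthogonal projections onto $\cS$ of the vectors with these
components. The part of $\ell\cdot\partial\varphi$ that acts on the
selected oscillators is $X(\alpha)+P(\beta)$. Replacing their vacuum
contribution by their actual contribution gives
\begin{align}
\langle T_{\ell\ell}\rangle&=(\ell\cdot\partial\Phi)^2
+\Var[X(\alpha)+P(\beta)]-N\,,\label{eqn:master}\\
N&=\|\alpha\|^2+\|\beta\|^2-\beta_0^2-Q^{\rm C}_{\ell\ell}\,.
\end{align}
This is the field theory version of Eq.~(\ref{eqn:toy}).

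Now sum $\beta_\bk^2$ over all modes with a given $k\ne0$. The cross
terms cancel between sines and cosines, and cubic symmetry replaces
$(\bn\cdot\bk)^2$ by $k^2/3$. The contribution per mode is therefore
\be\label{eqn:permode}
\frac{H^2}{2k}\left(W'^2+\tfrac13W^2\right),
\ee
where the prime is $d/dz$. The same holds for $\alpha_\bk^2$ with $U$ in
place of $W$. By the definition of $\cS$, each of $\|\alpha\|^2$ and
$\|\beta\|^2$ lies between the corresponding sums over $k\le2K$ and over
$k\le8K$.

Below, $c$ and $C$ denote positive constants that never depend on the
scale, the spacetime point, the null direction or the outcome of a
selection. Those with subscripts are pure numbers. Using
$U'^2+W'^2=z^2$, $U^2+W^2=1+z^2$ and $\sum_{0<k\le8K}k^{-1}\le CK^2$, we
find
\be\label{eqn:N}
N\le\sum_{0<k\le8K}\frac{H^2}{6k}(1+4z^2)+CH^2(1+\tau^2)
\le C_1H^2K^2(1+Z^2)\,.
\ee
The function $W'^2+W^2/3$ has no zero for $z>0$, because
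$UW'-WU'=-z^2$. It behaves as $z^4$ for small $z$ and is at least
$z^2/3-O(z)$ for large $z$. Hence it exceeds a constant times the
increasing function $z^4/(1+z^2)$, and
\be\label{eqn:beta}
\|\beta\|^2\ge c_1H^2K^2\frac{Z^4}{1+Z^2}\,.
\ee
For $K$ above some fixed value, Eq.~(\ref{eqn:beta}) follows from the
modes with $K\le k\le2K$, which number at least $cK^3$. For smaller $K$
it follows from $\beta_0^2=H^2Z^4/(4K^4)$ alone. The variance in
Eq.~(\ref{eqn:master}) is at least $B^2\|\beta\|^2$. This exceeds $N$
when Eq.~(\ref{eqn:early}) holds with $C_*=2\sqrt{C_1/c_1}$, which proves
Result~\ref{res:narrow}.

The argument also applies to the massive field of Ref.~\cite{KO}, for
any mass $m<3H/2$. In infinite space, let the modes with $k\le K$ have a
smooth mean field, bounded covariance and width $\delta$, with the others
in the vacuum. Now $(U,W)=-\sqrt{\pi/2}\,z^{3/2}(Y_\nu,J_\nu)$, where
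$\nu^2=9/4-m^2/H^2$, and Eq.~(\ref{eqn:master}) holds with
$N=\|\alpha\|^2+\|\beta\|^2$. By Eq.~(\ref{eqn:permode}) the NEC is
obeyed whenever
\be
\delta^2\le\frac{\|\beta\|^2}{N}
=\frac{\int_0^Zdz\,z\,(W'^2+W^2/3)}
{\int_0^Zdz\,z\,[U'^2+W'^2+(U^2+W^2)/3]}\,.
\ee
The integrals converge, and their ratio is continuous, positive, and
tends to $1/2$ as $Z\to\infty$. So for each $Z_0>0$ there is a width,
independent of $K$, at which \emph{all} such states obey the NEC for all
$Z\ge Z_0$. If each state of a history is this narrow and is succeeded by
the next before $Z$ reaches $Z_0$, then each obeys the NEC while it is
current and throughout its past.

Can we follow such states into the future as well? In general we cannot.
Define a \emph{Gaussian history} of width $\delta<1$ as follows. Its
$n$th state has $K=2^n$, and each mode with $k\le2K$ has a real Gaussian
wavefunction, with $\Var X_\bk=\delta^2$ and $\Var P_\bk=\delta^{-2}$.
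The centers $\langle X_\bk\rangle$ are drawn independently from a normal
distribution with mean zero and variance $1-\delta^2$, so that the vacuum
statistics of $X_\bk$ are reproduced. This is the outcome of selecting a
state of the kind used in Ref.~\cite{KO} for every mode in turn.

\begin{result}\label{res:nogo}
Let $\delta<1$.

(i) If $v=0$, every state of width $\delta$ and sufficiently large scale
violates the NEC at late times at every position.

(ii) Fix any $v\ge0$ and any $Z\le c_2\sqrt\delta$. With probability one,
all but finitely many states of a Gaussian history violate the NEC
somewhere on the slice $|\tau|=Z/K$.
\end{result}

For $z\le1$ we have $U\ge1$, $|W'|\le z^2$ and $|W|\le z^3/3$. So for
$Z\le1/8$ and large $K$, Eq.~(\ref{eqn:permode}) gives
\be\label{eqn:late}
\|\alpha\|^2\ge cH^2K^2\,,\qquad\|\beta\|^2\le CH^2K^2Z^4\,,
\ee
with numerical constants. If $v=0$, both $\beta$ and $\partial_\tau\Phi$
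vanish as $\tau\to0$. Choosing $\bn$ perpendicular to $\nabla\Phi$, we
find from Eq.~(\ref{eqn:master}) that at late times
$\langle T_{\ell\ell}\rangle\le-(1-\delta^2)\|\alpha\|^2+CH^2$. This is
negative for large $K$, which proves (i).

In a Gaussian history, Eq.~(\ref{eqn:master}) reads
\be
\langle T_{\ell\ell}\rangle=(\ell\cdot\partial\Phi)^2
-(1-\delta^2)\left(\|\alpha\|^2-\delta^{-2}\|\beta\|^2\right)+O(H^2)\,.
\ee
Take $c_2$ small and $K$ large. By Eq.~(\ref{eqn:late}) the NEC then fails
at any zero of $\ell\cdot\partial\Phi$. Fix $\bn$ along a coordinate axis
and write $\ell\cdot\partial\Phi=-vK/(HZ)+Y(\bx)$. Since $Y$ has zero
spatial average, there is a zero if $\max Y\ge vK/(HZ)$.

Writing $\E$ for the average over histories, $Y$ is a centered Gaussian
field with
\be
\E\,Y(\bx)Y(\bx')=\sum_{0<k\le2K}s_\bk\cos\bk\cdot(\bx-\bx')\,,\qquad
s_\bk=(1-\delta^2)\frac{H^2}{2k}
\left[U'^2+\frac{(\bn\cdot\bk)^2}{k^2}U^2\right].
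\ee
Its variance is at most $CK^2$, where the constants may now depend on
$H$ and $\delta$. There is a cube of $J^3$ wave vectors, with $J\ge cK$,
on which $s_\bk\ge c/K$. For distinct points of the grid
$J^{-1}\mathbb Z^3$ in the box, the cosine sums to zero over this cube,
so $\E[Y(\bx)-Y(\bx')]^2\ge cK^2$. Two standard
inequalities\footnote{Let $Y_1,\dots,Y_q$ be centered and jointly
Gaussian, with variances at most $A^2$ and $\E(Y_i-Y_j)^2\ge b^2$ for
$i\ne j$. Sudakov's inequality states that
$\E\max Y_i\ge cb\sqrt{\ln q}$, with $c$ universal. Gaussian
concentration states that
$\Pr(\max Y_i\le\E\max Y_i-s)\le e^{-s^2/2A^2}$ for $s>0$ \cite{BLM}.}
show that the maximum of $Y$ on the grid has mean at least
$cK\sqrt{\ln K}$, and falls below half its mean with probability at most
$K^{-c}$. For large $K$, half the mean exceeds $vK/(HZ)$. The
probabilities are summable over $K=2^n$, and the Borel-Cantelli lemma
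gives (ii).

Thus the time $Z\sim\sqrt\delta$ in Result~\ref{res:narrow} is optimal up
to a constant factor. To go past it with narrow states we need a slope.
Even then Gaussian histories fail, because their outcomes are unbounded,
so that somewhere the gradient of the mean field cancels the roll. This
suggests dividing the field into localized degrees of freedom and giving
each only finitely many outcomes. Doing so leads to our main result.

\begin{result}\label{res:main}
Fix $v>0$ and $\delta,\varepsilon\in(0,1)$. There is an initial state
$\Psi_0$, equal to the Bunch-Davies vacuum in all modes with $k\ne0$, and
a set of histories that branches finitely many ways each time $a$
doubles, with the following properties.

(i) After each step the branches are mutually orthogonal and add up to
$\Psi_0$, so decoherence is exact. Their mixture gives exactly the same
joint distribution of the $X_\bk$ as $\Psi_0$ does.

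(ii) After $n\ge0$ steps, every branch is a Hadamard state of scale $2^n$
and width $\delta$. It has $\langle T_{\ell\ell}\rangle>0$ in every null
direction, at every position and for all $-\infty<\tau<0$.

(iii) From the time of its selection onward, every branch has
$|\dot\Phi+v|\le\varepsilon v$, and the orthonormal components of its
stress tensor are within $\varepsilon v^2$ of those of a comoving perfect
fluid with $\rho=v^2/2+V(\Phi)$ and $p=v^2/2-V(\Phi)$. Their averages
over branches are within $\varepsilon v^2$ of the values in $\Psi_0$.
\end{result}

We begin by dividing the ground state $|0\rangle$ of one oscillator.
Sharp bins in $X$ would give discontinuous wavefunctions and infinite
energy. We therefore smooth the edges while keeping the pieces
orthogonal, in the spirit of the smooth projections of Coifman and Meyer
\cite{Coifman}. (Halliwell \cite{Halliwell} has used other exact
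projectors to obtain exactly decoherent histories of an oscillator.)

Represent $X$ by $y$ and $P$ by $-2i\partial_y$. The ground state is
$\sqrt{\omega(y)}$, with $\omega$ the standard normal density. Cut the
line at points $y_1<\dots<y_R$ so that $\omega$, conditioned on any of
the $R+1$ intervals, has variance less than $\delta^2$. Finitely many
cuts suffice, because the variance of a normal variable conditioned to
exceed $y$ goes to zero as $y\to\infty$. Attach to each cut a window
$[y_r,y_r+b]$, with $b$ so small that the windows are disjoint and
$\omega$ varies by less than a factor of 2 on each.

Let $h_1$ be smooth and nondecreasing, equal to $0$ below $3/4$ and to
$\pi$ above $1$. Let $h_2$ be a smooth bump supported in $[0,3/4]$, equal
to 1 on $[1/8,5/8]$ and monotonic on either side. Put
\be
\vartheta_r(y)=(h_1-s_rh_2)\!\left(\frac{y-y_r}{b}\right).
\ee
For $s_r=0$ the integral of $\omega\sin\vartheta_r$ is positive. For
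$s_r=\pi/2$ it is negative, since the sine is then $-1$ on half of the
window and positive on at most a quarter. We can thus choose
$s_r\in(0,\pi/2)$ so that
\be\label{eqn:phase}
\int\omega\sin\vartheta_r\,dy=0\,,\qquad
\int|\vartheta_r'|\,dy\le2\pi\,.
\ee
For $r=0,\dots,R$ define $F_r(y)$, outside the windows, as the indicator
function of the $r$th interval. In the window at $y_r$ set
\be
F_{r-1}=\tfrac12\left(1+e^{i\vartheta_r}\right),\qquad
F_r=\tfrac12\left(1-e^{i\vartheta_r}\right),
\ee
with the other functions zero. The $F_r$ are smooth and obey
\be\label{eqn:partition}
\sum_rF_r=1\,,\qquad\sum_r|F_r|^2=1\,.
\ee
Only neighbors overlap, and $F_{r-1}^*F_r=-(i/2)\sin\vartheta_r$. By
Eq.~(\ref{eqn:phase}) the vectors $F_r(X)|0\rangle$ are therefore
orthogonal. Write them as $\sqrt{p_r}\,\chi_r$, with $\chi_r$ normalized.
Each $\chi_r$ is a Schwartz function.

Now let $b\to0$ with the cuts fixed. The probabilities $p_r$, and the
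mean and variance of $X$ in $\chi_r$, tend to those of the sharp bins.
The mean momentum stays bounded, because Eq.~(\ref{eqn:phase}) gives
\be
|\langle P\rangle|\le\frac2{p_r}\int\omega|F_r'|\,dy
\le\frac{4\pi}{p_r}\max\omega\,.
\ee
The momentum variance, on the other hand, diverges. For any real function
$q(y)$ we have
$\operatorname{Im}[\chi^*(q-2i\partial_y)\chi]=-2|\chi|\,\partial_y|\chi|$,
and so $|(q-2i\partial_y)\chi|\ge2\big|\partial_y|\chi|\big|$ almost
everywhere. Across a window at its edge, $|\chi_r|$ changes between $0$
and at least $\sqrt{\omega_{\rm min}}$, where $\omega_{\rm min}$ is the
least value of $\omega$ on the windows. By the Cauchy-Schwarz inequality,
for every real $s$,
\be
\Var(sX+P)\ge4\int(\partial_y|\chi_r|)^2dy\ge\frac{4\omega_{\rm min}}b\,.
\ee
We conclude that there is a number $M$, depending only on $\delta$, such
that for \emph{any} $B$ we can arrange
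\be\label{eqn:letters}
\Var X\le\delta^2\,,\qquad
|\langle X\rangle|,\,|\langle P\rangle|\le M\,,\qquad
\Var(sX+P)\ge B^2
\ee
in every $\chi_r$ and for every $s$. It is essential that $M$ does not
grow with $B$.

Next we choose the oscillators. We use Meyer wavelets, which are a
familiar way to expand scale-invariant random fields \cite{MST}, and we
need the following fact \cite{Meyer,Daubechies}. There are seven real
Schwartz functions $\psi$ on $\mathbb R^3$, with Fourier transforms
supported in $2\pi/3\le\max_i|k_i|\le8\pi/3$, such that the constant $1$
and the functions
\be
\psi_\lambda(\bx)=2^{3j/2}\sum_{\mathbf m\in\mathbb Z^3}
\psi\big(2^j(\bx+\mathbf m)-\mathbf q\big)\,,\qquad
j\ge0\,,\quad\mathbf q\in\{0,\dots,2^j-1\}^3\,,
\ee
form an orthonormal basis in the box. The label $\lambda$ stands for
$(\psi,j,\mathbf q)$, and we call $|\lambda|=j$ its level. Let $\cS_n$ be
spanned by $1$ and the wavelets with $|\lambda|<n$, and put $K=2^n$.
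This space contains every mode with $k\le2K$, since such a mode is
orthogonal to all the remaining wavelets. It involves only modes with
$k\le(4\pi/\sqrt3)K<8K$. So $\cS_n$ has the property required for
scale $K$.

The operators $X_\lambda=X(\psi_\lambda)$ and
$P_\lambda=P(\psi_\lambda)$ describe independent oscillators, and the
vacuum is the product of their ground states. Apart from the homogeneous
mode, $\varphi=\sum(u_\lambda X_\lambda+w_\lambda P_\lambda)$, where
\be
u_\lambda(\tau,\bx)=H\sum_{\mathbf m}
\tilde\psi\big(2^j(\bx+\mathbf m)-\mathbf q\big)\,.
\ee
The Fourier transform of $\tilde\psi$ is that of $\psi$ multiplied by
$U(2^j|\tau|k)/\sqrt{2k^3}$, and $w_\lambda$ is obtained by replacing $U$
with $W$. These transforms have compact support away from $k=0$ and are
smooth in $\bk$ and in the parameter $2^j|\tau|$. When that parameter is
at most 1, $\tilde\psi(\mathbf y)$ and its first derivatives with respect
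to $\mathbf y$ and the parameter are thus bounded by
$C(1+|\mathbf y|)^{-4}$. Summing over translations, we get
\be\label{eqn:wavelet}
\sum_{|\lambda|=j}\left(|\partial_\mu u_\lambda|
+|\partial_\mu w_\lambda|\right)\le C_2H2^j
\qquad\text{for }2^j|\tau|\le1\,.
\ee

We can now define the histories. The homogeneous mode has no preferred
vacuum. In $\Psi_0$ we give it a real, centered Gaussian wavefunction
with $\Var X_0=B^{-2}$, where $B\ge1/\delta$. This says that the
inflaton starts from a well-defined value. Step $n\ge1$ takes place at
$\tau_n=-\sigma2^{-n}$, and we count $\Psi_0$ as selected at $\tau_0$.
The numbers $B$ and $\sigma$ will be fixed shortly. The alternatives at
step $n$ specify which state $\chi_r$ is occupied by each oscillator of
level $n-1$. They are alternatives for the field at that time, since
$X_\lambda$ and $P_\lambda$ are linear in the field and its momentum on
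any slice. To make them exhaustive we add, for each oscillator, the
projector orthogonal to all the $\chi_r$, which annihilates $|0\rangle$.

The projector onto $\chi_r$ takes $|0\rangle$ to $F_r(X)|0\rangle$. The
nonzero branches after $n$ steps are therefore
\be
\prod_{|\lambda|<n}F_{r_\lambda}(X_\lambda)\,\Psi_0\,,
\ee
and the outcomes $r_\lambda$ are independent, with probabilities $p_r$.
Part (i) follows from orthogonality and Eq.~(\ref{eqn:partition}). No
apparatus has been introduced, so there is no other system whose energy
conditions need checking.\footnote{The same branches and probabilities
arise if an environment records $r$ through the map
$|y\rangle\mapsto|y\rangle\sum_rF_r(y)|r\rangle$. This is an isometry by
Eq.~(\ref{eqn:partition}), and it leaves $X$ undisturbed.}

Each branch is a product state, so variances add, and
Eq.~(\ref{eqn:letters}) shows that it has width $\delta$ and spread $B$.
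Its two-point function differs from that of the vacuum by a finite sum of
products of smooth functions, so it is Hadamard. Its mean field is
\be\label{eqn:mean}
\Phi=-vt+\sum_{|\lambda|<n}(\xi_\lambda u_\lambda+\zeta_\lambda w_\lambda)\,,
\ee
where $\xi_\lambda=\langle X_\lambda\rangle$ and
$\zeta_\lambda=\langle P_\lambda\rangle$ are bounded by $M$. Since
$\partial_\tau t=a=K/(HZ)$, summing Eq.~(\ref{eqn:wavelet}) over levels
gives
\be
|\ell\cdot\partial\Phi|\ge HK\left(\frac v{H^2Z}-C_3M\right)
\qquad\text{for }Z\le1\,.
\ee
In the same range, Eq.~(\ref{eqn:N}) gives $N\le2C_1H^2K^2$. We choose
first $Z_1\le1$ and then $B$ so that
\be
\frac v{H^2Z_1}>C_3M+\sqrt{2C_1}\,,\qquad
B=\max\left\{\delta^{-1},\,C_*(1+Z_1^{-2})\right\}.
\ee
This is consistent because $M$ does not depend on $B$. For $Z\le Z_1$ the
first term of Eq.~(\ref{eqn:master}) exceeds $N$. For $Z\ge Z_1$ the
second term does, by Result~\ref{res:narrow}. Neither choice depends on
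$n$ or on the outcomes, so (ii) is proved.

It remains to choose $\sigma$. From its selection onward a branch has
$Z\le\sigma$. For $Z\le1$, the difference
$Q_{\mu\nu}-\partial_\mu\Phi\,\partial_\nu\Phi$ consists of the Casimir
term, the term from the homogeneous mode, and a sum over $|\lambda|<n$ of
quadratic forms in $\partial u_\lambda$ and $\partial w_\lambda$. The
coefficients of these forms take finitely many values. By
Eq.~(\ref{eqn:wavelet}) the difference is at most $CK^2$, while
$|\partial_\mu(\Phi+vt)|\le CK$. Here and below the constants may depend
on the parameters already chosen. Passing to the orthonormal frame
supplies a factor $HZ/K$ for each index, so uniformly in $n$, in position
and in the branch,
\be
\dot\Phi=-v+O(Z)\,,\qquad
Q_{\hat\mu\hat\nu}=v^2\delta^0_{\hat\mu}\delta^0_{\hat\nu}+O(Z)\,.
\ee
By Eq.~(\ref{eqn:T}) the stress tensor is that of the stated fluid up to
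$O(Z)$. Furthermore $w_\lambda$ vanishes at $\tau=0$, so integrating
Eq.~(\ref{eqn:wavelet}) in time turns Eq.~(\ref{eqn:mean}) into
\be\label{eqn:S}
\Phi=-vt+\frac H{2\pi}S_n(\bx)+O(Z)\,,\qquad
S_n=\sum_{|\lambda|<n}\xi_\lambda\theta_\lambda\,,\qquad
\theta_\lambda(\bx)=\frac{2\pi}Hu_\lambda(0,\bx)\,.
\ee
Part (i) gives $\E\,\xi_\lambda=0$. Since $V$ is linear, the average of
$V(\Phi)$ equals its value in $\Psi_0$ up to $O(Z)$. Taking $\sigma$
small enough proves (iii) and completes the proof of
Result~\ref{res:main}.

Part (iii) says that the selections supply an arbitrarily small average
energy density. It also gives stronger energy conditions. For two null
vectors with orthonormal components $(1,\bn)$ and $(1,\bn')$, the fluid
has $T_{\mu\nu}\ell^\mu\ell'^\nu=\rho+p\,\bn\cdot\bn'\ge\min(v^2,2V)$,
and the correction is less than $8\varepsilon v^2$. For
$\varepsilon\le1/8$, each branch therefore obeys the dominant and weak
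energy conditions after its selection, wherever $V(\Phi)\ge v^2$.

Do these histories inflate eternally? We cannot simply quote the
stochastic result. Our steps are bounded and not Gaussian, and different
Hubble volumes are correlated. Set $t=0$ at $\tau_0$, so that step $n$
occurs after $L_n=n\ln2$ e-folds. Let $\bar\phi(t,\bx)$ be the mean field
of the branch that is current at time $t\ge0$. We say that inflation ends
at $\bx$ when $\bar\phi$ first reaches $-\Delta$ or below, and we call
$\bx$ \emph{eternal} if this never happens. Dimension will mean Hausdorff
dimension in comoving coordinates.

\begin{result}\label{res:eternal}
Consider the histories of Result~\ref{res:main}.

(i) With probability one, inflation ends everywhere within a finite time
if $\Omega>1$, and the eternal points have dimension at most
$3(1-\Omega)$ if $\Omega\le1$.

(ii) Let $\Omega<1$ and $0<D<3(1-\Omega)$, and let $\delta$ be small
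enough, depending only on $\Omega$ and $D$. With probability one, the
points at which $\bar\phi$ rises at least linearly as $t\to\infty$ have
dimension greater than $D$. The probability that the eternal points have
dimension greater than $D$ tends to one as $\Delta\to\infty$.
\end{result}

By Eq.~(\ref{eqn:S}), between steps $n$ and $n+1$ we have
\be\label{eqn:walk}
\left|\frac{2\pi}H\bar\phi-(S_n-\gamma_0L_n)\right|\le C\,,\qquad
\gamma_0=\frac{2\pi v}{H^2}\,,\qquad\frac{\gamma_0^2}2=3\Omega\,.
\ee
We need two properties of the functions $\theta_\lambda$:
\be\label{eqn:theta}
\Big|\sum_{|\lambda|<n}\theta_\lambda(\bx)^2-L_n\Big|\le C_4\,,\qquad
\sum_{|\lambda|=j}|\theta_\lambda(\bx)\theta_\lambda(\bx')|
\le\frac{C_5}{(1+2^jd)^4}\,,
\ee
where $d$ is the distance from $\bx$ to $\bx'$ in the periodic box. The
first sum is the squared norm of the projection onto $\cS_n$ of the
vector with components $(2\pi/H)u_k(0)e_\bk(\bx)$, $k\ne0$. It lies
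between the sums of $2\pi^2/k^3$ over $0<k\le2K$ and over $0<k\le8K$,
both of which are $\ln K+O(1)$. For the second, the decay of $\tilde\psi$
bounds $|\theta_\lambda|$ by $C(1+2^jd_\lambda)^{-4}$, where $d_\lambda$
is the distance to $2^{-j}\mathbf q$. One of the two points has
$d_\lambda\ge d/2$, and the factor from the other has a bounded sum over
$\mathbf q$.

We also need the function $\Lambda(s)=\ln\E e^{s\xi_\lambda}$, which has
$\Lambda(0)=\Lambda'(0)=0$. Give $(y,r)$ the joint distribution
$\omega(y)|F_r(y)|^2$. Then $y$ is standard normal, $\xi$ is its
conditional mean given $r$, and $\E(y-\xi)^2\le\delta^2$. It follows that
\be\label{eqn:Lambda}
\Lambda(s)\le\frac{s^2}2\quad\text{for all }s\,,\qquad
|\Lambda''(s)-1|\le C(s_0)\,\delta\quad\text{for }|s|\le s_0\,,
\ee
where $C(s_0)$ depends on $s_0$ only. The first statement is Jensen's
inequality. It bounds all exponential moments of $\xi$, so the mean value
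theorem and the Cauchy-Schwarz inequality give
$|\E(\xi^ie^{s\xi}-y^ie^{sy})|\le C(s_0)\delta$ for $i=0,1,2$. Since
$\E e^{s\xi}\ge1$, the second statement follows.

To prove (i), divide the box into $2^{3n}$ cubes of side $2^{-n}$. By
Eq.~(\ref{eqn:wavelet}), $S_n$ varies by at most a constant across each.
If a cube contains a point still inflating at step $n$, then
$S_n\ge\gamma_0L_n-C$ at its center. By Eqs.~(\ref{eqn:theta}) and
(\ref{eqn:Lambda}), this has probability at most
\be
Ce^{-\gamma_0^2L_n}\,\E e^{\gamma_0S_n}\le C\,2^{-3\Omega n}\,.
\ee
The expected number of such cubes is at most $C\,2^{3(1-\Omega)n}$. For
$\Omega>1$ the probability that any point is still inflating thus goes to
zero. For $\Omega\le1$ these cubes cover the eternal points, and Fatou's
lemma shows that their Hausdorff measure vanishes almost surely in every
dimension above $3(1-\Omega)$.

For (ii) we adapt the truncated second moment method used for thick
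points of Gaussian fields \cite{HMP,Berestycki}. Choose $D'>D$, $\gamma$
and $\eta>0$ so that
\be\label{eqn:gamma}
\gamma-\eta>\gamma_0\,,\qquad D'+\frac{\gamma^2}2+2\gamma\eta<3\,.
\ee
Since $|\theta_\lambda|\le\sqrt{C_5}$, all arguments of $\Lambda$ below
have magnitude at most $2\gamma\sqrt{C_5}$. Take $\delta$ so small that
$|\Lambda''-1|\le\eta/(2\gamma)$ in this range, which implies
$\Lambda''\le2$ there. For $A>0$ define the closed sets
\be
\cG_{A,n}=\{\bx:|S_j(\bx)-\gamma L_j|\le\eta L_j+A
\text{ for all }j\le n\}\,,\qquad\cG_A=\bigcap_n\cG_{A,n}\,.
\ee
Put $\Gamma_n(\bx)=\E e^{\gamma S_n(\bx)}$. Let $\mu_n(\bx)$ be the
random density equal to $e^{\gamma S_n(\bx)}/\Gamma_n(\bx)$ on
$\cG_{A,n}$ and zero elsewhere.

We first bound the mean of $\mu_n$ from below. Fix $\bx$ and weight the
histories by $e^{\gamma S_n(\bx)}/\Gamma_n(\bx)$. The outcomes remain
independent. Denoting the weighted average by $\tilde\E$, Taylor's
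theorem and Eq.~(\ref{eqn:theta}) give, for $j\le n$ and $|s|\le\gamma$,
\begin{align}
\ln\tilde\E\,e^{s(S_j-\gamma L_j)}
&=\sum_{|\lambda|<j}\big[\Lambda((\gamma+s)\theta_\lambda)
-\Lambda(\gamma\theta_\lambda)\big]-s\gamma L_j\nonumber\\
&\le\left(\tfrac12\eta|s|+s^2\right)L_j+C\,.
\end{align}
Markov's inequality with $s=\pm\eta/4$ shows that the $j$th condition in
$\cG_{A,n}$ fails with weighted probability at most
$C\exp(-\eta A/4-\eta^2L_j/16)$. Choose $A$ so large that the sum over
all $j$ is at most $1/2$. Then $\E\mu_n(\bx)\ge1/2$ for all $n$ and $\bx$.

For the second moment take two points at distance $d>0$, and let $j$ be
the smaller of $n$ and $\lceil\log_2(1/d)\rceil$. On $\cG_{A,n}$ we have
$S_j\le(\gamma+\eta)L_j+A$. Using this at $\bx$ and dropping the other
conditions gives
\be
\E\,\mu_n(\bx)\mu_n(\bx')\le Ce^{\gamma(\gamma+\eta)L_j}\,
\frac{\E\,e^{\gamma[S_n(\bx)-S_j(\bx)+S_n(\bx')]}}
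{\Gamma_n(\bx)\Gamma_n(\bx')}\,.
\ee
The average on the right factorizes over $\lambda$. For the levels from
$j$ to $n-1$ we use
$\Lambda(s+s')\le\Lambda(s)+\Lambda(s')+2|ss'|$. If there are any such
levels then $2^jd\ge1$, and the cross terms have a bounded sum by
Eq.~(\ref{eqn:theta}). The fraction is therefore at most
$C/\Gamma_j(\bx)$. The lower bound on $\Lambda''$ gives
$\Gamma_j\ge c\exp[(\gamma^2/2-\gamma\eta/4)L_j]$, and $e^{L_j}\le2/d$.
Hence
\be
\E\,\mu_n(\bx)\mu_n(\bx')\le C\,d^{-\gamma^2/2-2\gamma\eta}\,.
\ee
By Eq.~(\ref{eqn:gamma}), the integral
\be
I_n=\int d^3x\,d^3x'\,\frac{\mu_n(\bx)\mu_n(\bx')}{d^{D'}}
\ee
has $\E I_n\le C$ for all $n$. Because $d<1$, this also bounds the second
moment of $\int\mu_n$.

Since $\int\mu_n$ has mean at least $1/2$ and bounded second moment, the
Cauchy-Schwarz inequality shows that it is at least $1/4$ with a
probability bounded away from zero. By Markov's inequality this remains
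true if we also require $I_n$ to lie below a large constant. With
positive probability, both conditions then hold for infinitely many $n$.
A weak limit along these $n$ is a nonzero measure supported in $\cG_A$,
and by lower semicontinuity its double integral of $d^{-D'}$ is finite. A
set that carries such a measure has dimension at least $D'$
\cite{Falconer}.

Changing finitely many outcomes changes all the $S_j$ by a bounded
amount, and so leaves the union $\bigcup_A\cG_A$ unchanged. By
Kolmogorov's zero-one law this union has dimension at least $D'$ with
probability one. On $\cG_A$, Eq.~(\ref{eqn:walk}) gives
\be
\frac{2\pi}H\bar\phi\ge(\gamma-\eta-\gamma_0)L_n-A-C\,.
\ee
So the field rises linearly there, and all of $\cG_A$ is eternal once
$2\pi\Delta/H>A+C$. The sets $\cG_A$ increase with $A$, and the dimension
of a countable union is the supremum of the dimensions. The probability
that $\cG_A$ has dimension greater than $D$ therefore tends to one as
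$A\to\infty$. This proves Result~\ref{res:eternal}.

The rise is not masked by the quantum uncertainty left in a branch. By
Eq.~(\ref{eqn:theta}), the frozen field of the selected modes has
standard deviation at most $\delta(H/2\pi)\sqrt{L_n+C_4}$, which grows
more slowly than the rise. By Result~\ref{res:main}(iii) the energy
density rises with the field, and so does the local expansion rate
assigned by the Friedmann equation at first order in $G$. Yet in each
branch, once it has been selected, the mean field rolls downhill
everywhere. The whole ascent is due to selection.

These results have definite limits. We take $G\to0$ before the late-time
limit, so the metric does not act back on the field.
Results~\ref{res:main} and~\ref{res:eternal} concern a constant slope,
and they do not decide whether eternal points exist at $\Omega=1$. We
have constructed one set of histories, which suffices to show that
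violations are unnecessary, but we have not shown that gravitational
interactions single out this set. Finally, the NEC is here a property of
states, as in Refs.~\cite{KO,KOessay}. The stress tensor pieced together
from successive branches obeys it too, but is not conserved at the
selections, which is why $\dot H\le0$ does not follow.

We have shown that the account of eternal inflation by selection of
states can be made exact, and that ``most states'' can be replaced by
``all states.'' Narrow branches obey the NEC at early times because of
the uncertainty principle. Branches with bounded local outcomes obey it
at late times because of the classical roll. The Bunch-Davies vacuum can
be divided into branches with both properties, and each of them then
obeys the NEC everywhere, and with it every averaged or smeared version.
Requiring this of every branch leaves the threshold for eternal inflation
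at $\Omega=1$, and allows the dimension of the eternal set to come
arbitrarily close to its usual value.

\end{document}
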